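\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A short proof of the exact upper bound for sums of element orders
in non-cyclic finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\psi(G)$ be the sum of the orders of the elements of a finite group $G$,
and let $C_n$ be the cyclic group of order $n$. Herzog, Longobardi and Maj
showed that $\psi(G)\leq\frac7{11}\psi(C_n)$ for all non-cyclic groups $G$ of
order $n$. We give a short, self-contained proof. Apart from two easy cases,
all elements of large order lie in one subgroup of prime index, and a single
comparison with $C_n$ gives the bound. The same argument yields the case of
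equality and the exact bound in terms of the least prime divisor of $n$.
\end{abstract}

\section{Introduction}

Much of the structure of a finite group $G$ is reflected in the sum
$\psi(G)=\sum_{g\in G}o(g)$ of its element orders. The study of this function
began with H.~Amiri, S.M.~Jafarian Amiri and I.M.~Isaacs, who showed in
\cite{AAI} that among the groups of order $n$ its maximum is attained only by
the cyclic group $C_n$. The second largest value was investigated by
S.M.~Jafarian Amiri and M.~Amiri in \cite{JA} and by R.~Shen, G.~Chen and
C.~Wu in \cite{SCW}, and the exact gap below the maximum was found by
M.~Herzog, P.~Longobardi and M.~Maj in \cite{HLM}. Their argument was extended
to sums of powers of element orders by H.K.~Dey and A.~Mondal in \cite{DM}.
For more recent work on groups with a large value of $\psi$, see M.~Amiri
\cite{A} and P.P.~P\'alfy and A.D.~Simonyi \cite{PS}.

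The purpose of this note is to give a simpler proof of the main theorem of
\cite{HLM}.

\begin{theorem}[{\cite[Theorem 1]{HLM}}]\label{main}
Every non-cyclic group $G$ of finite order $n$ satisfies
$$\psi(G)\leq\frac7{11}\psi(C_n).$$
\end{theorem}

The constant cannot be lowered, as the following examples show.

\begin{proposition}[{\cite[Proposition 2]{HLM}}]\label{sharp}
For every odd $k$ we have
$\psi(C_2\times C_2\times C_k)=\frac7{11}\psi(C_{4k})$.
\end{proposition}

With a little more arithmetic, the proof of Theorem \ref{main} also gives the
main result of the sequel \cite{HLM2}.

\begin{theorem}[{\cite[Theorem 4]{HLM2}}]\label{least}
Let $G$ be a non-cyclic group of finite order $n$, whose least prime divisor
is $q$. Then
$$\frac{\psi(G)}{\psi(C_n)}\leq\frac{\psi(C_q\times C_q)}{\psi(C_{q^2})}
=\frac{q^3-q+1}{q^4-q^3+q^2-q+1},$$
with equality exactly when $G\cong C_q\times C_q\times C_k$ and $q\nmid k$.
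\end{theorem}

The last fraction is smaller than $1/(q-1)$, since $2q^2-3q+2>0$. Thus
Theorem 3 of \cite{HLM}, the bound $\psi(G)<\psi(C_n)/(q-1)$, follows as well.

Let $p$ be the largest prime divisor of $n$. The proof of Theorem \ref{main} in
\cite{HLM} first establishes the bound $\psi(C_n)/(q-1)$ by a separate
induction. It then treats $p=2$, $p=3$ (in several subcases) and $p>3$ by
different calculations. It relies on Corollary B of \cite{AAI}, on the
existence of a complement to a normal Sylow subgroup, and on a formula for
$\psi$ of a semidirect product, obtained from coprime action. The proof below
needs none of these results, and it treats all primes $p$ together. Its main
ingredient is Lemma \ref{large}, which places the elements of order greater
than $n/p$ in a subgroup $H$ of prime index. Nothing has to be known about the
structure of $H$. The saving comes from the elements outside $H$, and it is
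bounded below by a product of two factors which can be estimated at sight.

Several ideas are taken from earlier work. Passing from an element of large
order to a normal cyclic Sylow $p$-subgroup goes back to \cite{AAI}, and the
identity in Case 2 below is the central case of Corollary B there. Lemma
\ref{cyclic} is a slight variant of \cite[Lemma 2.9]{HLM}. The closest
precedent for Case 3 is the treatment of $p\leq3$ in \cite{HLM} (see also
\cite{HLM2}), where the elements inside and outside a \emph{cyclic} subgroup
of index $2$ or $3$ are counted separately, with a centralizer argument for
index $2$. What is added here is the use of a possibly non-cyclic subgroup
$H$, which makes that count work for every $p$, and the factorization
(\ref{key}), which replaces the separate calculations. No result of the papers
cited is assumed in the proofs.

\section{Preliminary results}

If two commuting elements have coprime orders, then the order of their product
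is the product of their orders. Hence
\begin{equation}\label{mult}
\psi(A\times B)=\psi(A)\psi(B)\qquad\text{whenever }(|A|,|B|)=1.
\end{equation}
We begin with the facts needed about cyclic groups.

\begin{lemma}\label{cyclic}
Let $q$ and $p$ be the least and the largest prime divisors of an integer
$n>1$. Write $n=tm$, where $t>1$ is a power of a prime $r$ and $r\nmid m$.
Then:
\begin{enumerate}
\item[$(1)$] $\displaystyle\psi(C_t)=\psi(C_{t/r})+\Bigl(1-\frac1r\Bigr)t^2
=\frac{rt^2+1}{r+1}$;
\item[$(2)$] $\displaystyle\psi(C_n)\geq\frac q{p+1}\,n^2$ \ and \
$\displaystyle\psi(C_m)\geq\frac{r+1}r\cdot\frac q{p+1}\,m^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $(1-1/r)t$ elements of $C_t$ outside $C_{t/r}$ have order $t$. This
gives the first equality, and the second follows by induction on $t$.

(2) By (1) and (\ref{mult}), for every $d$ the ratio $\psi(C_d)/d^2$ is at
least the product of the numbers $j/(j+1)$ over the primes $j$ dividing $d$.
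For $d=n$ and for $d=m$ this is a subproduct of
$$\prod_{j=q}^{p}\frac j{j+1}=\frac q{p+1},$$
all of whose factors are less than $1$. For $d=m$ the factor $r/(r+1)$ is not
used.
\end{proof}

Next we locate the elements of large order.

\begin{lemma}\label{large}
Let $G$ be a group of order $n$ and let $p$ be a prime divisor of $n$. If $G$
has an element of order at least $n/p$, then at least one of the following is
true:
\begin{enumerate}
\item[$(i)$] $G$ has a cyclic central Sylow $p$-subgroup;
\item[$(ii)$] $G$ has a subgroup $H$ of prime index such that $o(g)\leq n/p$
for all $g\in G\setminus H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $x\in G$ \emph{large} if $o(x)>n/p$. If no element is large, then some
element has order exactly $n/p$, and the subgroup it generates satisfies (ii).

Otherwise, let $x$ be any large element. The subgroup $\langle x\rangle$ has
fewer than $p$ left cosets, so each $p$-element of $G$ acts trivially on them,
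and therefore lies in $\langle x\rangle$. Thus the set $P$ of all $p$-elements
of $G$ is the Sylow $p$-subgroup of $\langle x\rangle$. It follows that $P$ is
a cyclic normal Sylow $p$-subgroup of $G$ and, as $x$ was arbitrary, that
$C_G(P)$ contains all large elements. If $C_G(P)=G$, then (i) holds. If not,
then $G/C_G(P)$ is a non-trivial group which embeds in the abelian group
$\operatorname{Aut}(P)$. So it has a subgroup $H/C_G(P)$ of prime index, and
$H$ satisfies (ii).
\end{proof}

\section{Proofs of the main results}

For a group $G$ of order $n>1$ we write $\psi'(G)=\psi(G)/\psi(C_n)$, and we
denote by $q$ and $p$ the least and the largest prime divisors of $n$.

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $n$. By Lemma \ref{large}, one of three cases occurs.

\medskip
\emph{Case 1: all elements of $G$ have order less than $n/p$.} The element
orders divide $n$, so they are at most $n/(p+1)$. Hence
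$\psi(G)\leq n^2/(p+1)$, and Lemma \ref{cyclic}(2) gives
$\psi'(G)\leq1/q\leq1/2$.

\medskip
\emph{Case 2: $G$ has a cyclic central Sylow $p$-subgroup $P$.} Each coset of
$P$ contains an element $g$ of order prime to $p$, namely the $p'$-part of any
of its elements. For $u\in P$ we have $o(gu)=o(g)o(u)=o(gP)o(u)$. Hence
$\psi(G)=\psi(G/P)\psi(P)$, and $G/P$ is non-cyclic, since otherwise some $gu$
would have order $n$. By (\ref{mult}) and induction,
$\psi'(G)=\psi'(G/P)\leq7/11$.

\medskip
\emph{Case 3: $G$ has a subgroup $H$ of prime index $r$, outside which all
orders are at most $n/p$.} Write $n=tm$, where $t$ is a power of $r$ and
$r\nmid m$. We have $\psi(H)\leq\psi(C_{n/r})$, trivially if $H$ is cyclic and
by induction if it is not. Together with Lemma \ref{cyclic}(1) and
(\ref{mult}), this gives
\begin{align*}
\psi(G)&\leq\psi(C_{n/r})+\Bigl(1-\frac1r\Bigr)t^2\cdot\frac{m^2}p,\\
\psi(C_n)&=\psi(C_{n/r})+\Bigl(1-\frac1r\Bigr)t^2\cdot\psi(C_m).
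\end{align*}
Subtract, divide by $\psi(C_n)=\psi(C_t)\psi(C_m)$ and apply Lemma
\ref{cyclic}:
\begin{equation}\label{key}
1-\psi'(G)\ \geq\ \frac{(1-1/r)t^2}{\psi(C_t)}
\Bigl(1-\frac{m^2}{p\,\psi(C_m)}\Bigr)\ \geq\ \alpha\beta,
\end{equation}
where
$$\alpha=\frac{1-1/r^2}{1+1/(rt^2)},\qquad
\beta=1-\frac1q\cdot\frac{1+1/p}{1+1/r}.$$
Since $r\leq p$, we have $\beta\geq1-1/q\geq1/2$. The expression $\alpha$
increases with both $r$ and $t$, so $\alpha\geq8/11$ if $t\geq4$, while
$\alpha=6/7$ if $t=3$. Thus $\alpha\beta\geq4/11$ whenever $t>2$. If $t=2$,
then $r=q=2$, and $p\geq3$ because $n\neq2$. In that case
$\alpha\beta\geq\frac23\cdot\frac59=\frac{10}{27}>\frac4{11}$. Hence
$\psi'(G)\leq7/11$.
\end{proof}

The examples need only one line.

\begin{proof}[Proof of Proposition \ref{sharp}]
By (\ref{mult}),
$$\psi'(C_2\times C_2\times C_k)=\psi'(C_2\times C_2)
=\frac{1+2+2+2}{1+2+4+4}=\frac7{11}.\qedhere$$
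\end{proof}

Finally, we go through the same three cases while keeping track of $q$.

\begin{proof}[Proof of Theorem \ref{least}]
We have $\psi(C_q\times C_q)=q^3-q+1$ and $\psi(C_{q^2})=(q^5+1)/(q+1)$, and
the groups in the statement attain the bound by (\ref{mult}). Put
$$\delta=1-\psi'(C_q\times C_q)=\frac{(q^2-q)^2}{\psi(C_{q^2})}
=\alpha_0\Bigl(1-\frac1q\Bigr),
\qquad\text{where}\quad\alpha_0=\frac{1-1/q^2}{1+1/q^5}.$$
We show by induction on $n$ that $1-\psi'(G)\geq\delta$, with equality only
for the stated groups.

In Case 1 we have $1-\psi'(G)\geq1-1/q>\delta$.

In Case 2 the group $G/P$ is non-cyclic, the least prime divisor of its order
is again $q$, and $\psi'(G)=\psi'(G/P)$. So the bound holds by induction. If
equality holds, then $G/P$ has the stated form. In particular it is abelian,
so $G$ is nilpotent, and $G\cong(G/P)\times P$ has the stated form too.

In Case 3 we use (\ref{key}), noting that $\beta\geq1-1/q$, with equality only
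if $r=p$. If $r=q$ and $t\geq q^2$, then $\alpha\geq\alpha_0$ and so
$\alpha\beta\geq\delta$. Equality forces $t=q^2$ and $p=q$, which means that
$n=q^2$ and $G\cong C_q\times C_q$. If $r>q$, then $t\geq r$ gives
$$\alpha\geq1-\frac1{r^2-r+1}>1-\frac1{q^2}>\alpha_0,$$
so $\alpha\beta>\delta$. There remains the possibility $t=r=q$, in which $p>q$
because $G$ is non-cyclic. For $q=2$ we have already seen that
$\alpha\beta>4/11=\delta$. For odd $q$ we have $p\geq q+2$, and hence
$$\alpha\beta\geq\frac{q(q-1)}{q^2-q+1}\cdot\frac{q^2+2q-1}{(q+1)(q+2)}
>\Bigl(1-\frac1{q^2}\Bigr)\Bigl(1-\frac1q\Bigr)>\delta.$$
The middle inequality holds because
$$q^4(q^2+2q-1)-(q^2-1)(q+2)(q^3+1)=q(q-1)^2+2>0.\qedhere$$
\end{proof}

\end{document}
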